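# A short proof of the local T1 theorem for multilinear $g_\lambda^*$-functions with non-doubling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the local $T1$ theorem of Cao and Xue for multilinear Littlewood–Paley–Stein operators on non-homogeneous spaces, in the full range of exponents. It uses no random dyadic grids, martingales, Carleson embedding or Calderón–Zygmund decomposition. The main observation is that Schur's test, applied with the measure $(1+f)\,d\mu$, gives the required $L^1$ estimate for $f$ directly.

## 1. Introduction

### The theorem

Fix integers $n,\kappa\ge1$ and real numbers $m,\alpha>0$ and $\lambda>2\kappa$. Let $\mu$ be a Borel measure on $\mathbb R^n$ with
$$\mu(B(x,r))\lesssim r^m\qquad(x\in\mathbb R^n,\ r>0).\tag{1}$$
Let $s_t(y,\vec z)$, where $\vec z=(z_1,\dots,z_\kappa)$, be a jointly measurable complex kernel such that
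$$|s_t(y,\vec z)|\lesssim\prod_{i=1}^\kappa\frac{t^\alpha}{(t+|y-z_i|)^{m+\alpha}},\tag{2}$$
$$|s_t(y,\vec z)-s_t(y,\vec z\,')|\lesssim\Big(\frac{|z_j-z_j'|}{t}\Big)^{\alpha}\prod_{i=1}^\kappa\frac{t^\alpha}{(t+|y-z_i|)^{m+\alpha}}.\tag{3}$$
In (3), $\vec z$ and $\vec z\,'$ differ only in the $j$-th entry, and $|z_j-z_j'|<t/2$. Put
$$\Theta_t(\vec f)(y)=\int s_t(y,\vec z)\prod_{i=1}^\kappa f_i(z_i)\,d\mu(z_i),$$
$$g(\vec f)(x)=g^*_{\lambda,\mu}(\vec f)(x)=\bigg(\int_0^\infty\!\!\int\Big(\frac t{t+|x-y|}\Big)^{m\lambda}|\Theta_t(\vec f)(y)|^2\,\frac{d\mu(y)\,dt}{t^{m+1}}\bigg)^{1/2}.$$
For a cube $Q$ of side $\ell(Q)$, define $g_Q$ in the same way with $0<t<\ell(Q)$. Write $\vec 1_Q=(1_Q,\dots,1_Q)$.

A cube $Q$ is *$(2,\beta)$-doubling* if $\mu(2Q)\le\beta\mu(Q)$. It has *$\mathfrak C$-small boundary* if
$$\mu\{x\in2Q:\operatorname{dist}(x,\partial Q)\le\xi\ell(Q)\}\le\mathfrak C\,\xi\,\mu(2Q)\qquad\text{for all }\xi>0.$$

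**Theorem 1.** *There are constants $\beta_n,\mathfrak C_n$, depending only on $n$, with the following property. Let $\beta\ge\beta_n$ and $\mathfrak C\ge\mathfrak C_n$. Suppose there are $\eta\in(0,1]$ and $L<\infty$ such that*
$$\mu\{x\in Q: g_Q(\vec1_Q)(x)\le L\}\ge\eta\,\mu(Q)\tag{T}$$
*for every $(2,\beta)$-doubling cube $Q$ with $\mathfrak C$-small boundary. Then, for $1<p_1,\dots,p_\kappa<\infty$ and $1/p=\sum_i1/p_i$,*
$$\|g(\vec f)\|_{L^p(\mu)}\lesssim\prod_{i=1}^\kappa\|f_i\|_{L^{p_i}(\mu)}.$$
*If some of the $p_i$ equal $1$, the same holds with $L^{p,\infty}(\mu)$ on the left.*

This contains the main theorem of Cao and Xue [2, Theorem 2.1]. Their hypothesis is that, for fixed $p_0>0$, $\delta_0<1$ and $C_0<\infty$, each such cube has a set $H_Q$ with $\mu(H_Q)\le\delta_0\mu(Q)$ and
$$\sup_{\zeta>0}\zeta^{p_0}\mu\{x\in Q\setminus H_Q: g_Q(\vec1_Q)(x)>\zeta\}\le C_0\,\mu(Q).$$
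This gives (T) with $\eta=(1-\delta_0)/2$ and $L=(C_0/\eta)^{1/p_0}$. They also assume that $\alpha\le m(\lambda-2\kappa)$ and that $s_t$ is Hölder continuous in $y$. We need neither assumption.

### Earlier work

Martikainen and Mourgoglou [6] proved a non-homogeneous $Tb$ theorem for square functions by the random dyadic method of Nazarov, Treil and Volberg [11]. Martikainen, Mourgoglou and Vuorinen [8] obtained a linear theorem with weak-type testing on doubling cubes with small boundary. Cao and Xue adapted it to the linear $g_\lambda^*$-function in [1]. Using bilinear ideas from [9], they then proved the multilinear theorem in [2].

The only proof of the multilinear theorem that I know is the one in [2], which is written out for $\kappa=2$. Like the linear proofs in [1, 8], it has three stages.

1. A strong-type bound is proved on a big piece of each cube. This uses random grids, good and bad cubes, martingale square function inequalities, paraproducts and Carleson embedding.
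2. An endpoint bound is deduced from the non-doubling Calderón–Zygmund decomposition, with a case analysis over the good and bad parts of all the inputs.
3. Tolsa's good-$\lambda$ method [13, 7] gives the global bound.

### What is new

We replace the first two stages by a single inequality that requires no testing hypothesis (Proposition 5). For $f_i$ supported in $Q$,
$$\mu\{x\in Q: g_Q(\vec f)(x)>g_Q(\vec1_Q)(x)+1\}\lesssim\sum_i\|f_i\|_{L^1(\mu)}.$$

The new step is Lemma 4. Given $f\ge0$, we correct the kernel so that it has mean zero with respect to $\nu=(1+f)\mu|_Q$. This measure satisfies (1) at points where the maximal function of $f$ is at most $1$, and that is enough for Schur's test. The resulting $L^2(\nu)$ bound, applied to $f/(1+f)$, is an $L^1(\mu)$ bound for $f$.

The other ideas are known.

- Subtracting the action on constants times an average is the device of Coifman and Meyer [3]; see also Semmes [12].
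- Lemma 3 is an almost-orthogonality argument. Jaye and Nazarov [5, Lemma 5.1] have a discrete non-doubling version.
- A different change of measure, applied to the test function and combined with stopping times, appears in [8].
- Section 4 is a streamlined form of Tolsa's good-$\lambda$ method.

We prove everything that we use from this list.

### Tools and conventions

Beyond basic measure theory and Hölder's inequality, including its weak-type form [4, §1.1], we use only the classical maximal theorems [10, Theorem 2.19]. For a Radon measure $\sigma$ on $\mathbb R^n$, let
$$M_\sigma f(x)=\sup_{r>0}\frac1{\sigma(B(x,r))}\int_{B(x,r)}|f|\,d\sigma\qquad(0/0=0).$$
This operator is of weak type $(1,1)$ and is bounded on $L^q(\sigma)$ for $q>1$, with constants depending only on $n$ and $q$. Also, for a finite measure $\omega$ on $\mathbb R$,
$$\big|\{u:\sup_{r>0}r^{-1}\omega([u-r,u+r])>\Lambda\}\big|\le C_*\,\omega(\mathbb R)/\Lambda,\tag{4}$$
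where $C_*$ is an absolute constant.

Implicit constants depend on $n,m,\kappa,\lambda,\alpha$ and the constants in (1)–(3). In Section 4 they may also depend on $\eta$, $L$ and the $p_i$. Throughout, $f_i\in L^{p_i}(\mu)$ with $1\le p_i<\infty$, and
$$N(x)=\prod_{i=1}^\kappa M_\mu f_i(x).$$

## 2. The kernel

Let $a=\min\{1,\alpha,m(\lambda-2\kappa)/(2\kappa)\}$ and $\gamma=a/2$. Define the symmetric kernels
$$P_t(x,z)=t^{-m}\Big(1+\frac{|x-z|}t\Big)^{-m-a},\qquad \widetilde P_t(x,z)=t^{-m}\Big(1+\frac{|x-z|}t\Big)^{-m-\gamma}.$$
Then $P_t\le\widetilde P_t$ and $(|x-z|/t)^\gamma P_t(x,z)\le\widetilde P_t(x,z)$. Summing over dyadic annuli gives, for any measure $\nu$,
$$\int\widetilde P_t(x,z)\,d\nu(z)\lesssim\sup_{r>0}r^{-m}\nu(B(x,r)).\tag{5}$$
The right side is $\lesssim1$ for $\nu=\mu$, and is $\lesssim M_\mu f(x)$ for $\nu=|f|\mu$.

Let $\mathcal H=L^2(\mu)$, and denote its norm by $|\cdot|$. Let $K_t(x,\vec z)\in\mathcal H$ be the function
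$$y\mapsto t^{-m/2}(1+|x-y|/t)^{-m\lambda/2}s_t(y,\vec z),$$
and put $T_t(\vec f)(x)=\int K_t(x,\vec z)\prod_if_i(z_i)\,d\mu(z_i)\in\mathcal H$. Then
$$g(\vec f)(x)^2=\int_0^\infty|T_t(\vec f)(x)|^2\,\frac{dt}t.$$

**Lemma 2.** *We have $|K_t(x,\vec z)|\lesssim\prod_iP_t(x,z_i)$. If $\vec z$ and $\vec z\,'$ differ only in the $j$-th entry, then*
$$|K_t(x,\vec z)-K_t(x,\vec z\,')|\lesssim\Big(\frac{|z_j-z_j'|}t\Big)^\gamma\big(P_t(x,z_j)+P_t(x,z_j')\big)\prod_{i\ne j}P_t(x,z_i).$$

*Proof.* Put $w=t^mP_t\le1$. One of $|x-y|$ and $|y-z|$ is at least $|x-z|/2$, so
$$w(x,y)P_t(y,z)\lesssim P_t(x,z)\big(w(x,y)+w(y,z)\big).$$
Multiply these inequalities for $z=z_1,\dots,z_\kappa$, bounding the last factor by $2$ except when $z=z_1$. Since $\kappa(m+a)\le m\lambda/2$, we get
$$(1+|x-y|/t)^{-m\lambda/2}\prod_iP_t(y,z_i)\lesssim\big(w(x,y)+w(y,z_1)\big)\prod_iP_t(x,z_i).$$
By (5), the first factor on the right has norm $\lesssim1$ in $L^2(t^{-m}d\mu(y))$. Since $a\le\alpha$, the products in (2) and (3) are at most $\prod_iP_t(y,z_i)$. This proves the first claim, and the second when $|z_j-z_j'|<t/2$. When $|z_j-z_j'|\ge t/2$, the second claim follows from the first. ∎

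In particular,
$$|T_t(\vec f)(x)|\lesssim\prod_i\int P_t(x,z)|f_i(z)|\,d\mu(z)\lesssim N(x).\tag{6}$$
These integrals are finite for every $x$, because $P_t(x,\cdot)\in L^1(\mu)\cap L^\infty(\mu)$. Also, $1+|x'-y|/t\le(1+|x-x'|/t)(1+|x-y|/t)$, so
$$|T_t(\vec f)(x)|\le(1+|x-x'|/t)^{m\lambda/2}\,|T_t(\vec f)(x')|.\tag{7}$$

## 3. Comparison with the test function

Let $E\subset\mathbb R^n$ be a Borel set. A *family of bumps over $E$* is a jointly measurable function $\phi_{x,t}(z)$ of $x\in E$, $t>0$ and $z\in\mathbb R^n$, with values in $\mathbb C$ or $\mathcal H$, such that
$$|\phi_{x,t}(z)|\lesssim P_t(x,z),\qquad|\phi_{x,t}(z)-\phi_{x,t}(z')|\lesssim\Big(\frac{|z-z'|}t\Big)^\gamma\big(P_t(x,z)+P_t(x,z')\big).$$
No regularity in $x$ or $t$ is required. The functions $P_t(x,\cdot)$ themselves form such a family: the second estimate follows from the mean value theorem if $|z-z'|<t/2$, and is trivial otherwise.

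The next lemma requires the growth condition on $\nu$ only at points of $E$.

**Lemma 3.** *Let $\nu$ be a measure with $\nu(B(x,r))\lesssim r^m$ for $x\in E$ and $r>0$. Let $\psi_{x,t}$ be a family of scalar bumps over $E$ with $\int\psi_{x,t}\,d\nu=0$. Then, for $h\in L^2(\nu)$,*
$$\int_E\int_0^\infty\Big|\int\psi_{x,t}\,h\,d\nu\Big|^2\,\frac{dt}t\,d\mu(x)\lesssim\int|h|^2\,d\nu.$$

*Proof.* For $x,y\in E$ let $\Gamma(x,t;y,\tau)=|\int\psi_{x,t}\overline{\psi_{y,\tau}}\,d\nu|$. Suppose $\tau\le t$. Since $\psi_{y,\tau}$ has mean zero, we may subtract the constant $\psi_{x,t}(y)$ from $\psi_{x,t}$. This gives
$$\Gamma(x,t;y,\tau)\lesssim\Big(\frac\tau t\Big)^\gamma\int\big(P_t(x,z)+P_t(x,y)\big)\widetilde P_\tau(y,z)\,d\nu(z)\lesssim\Big(\frac\tau t\Big)^\gamma J(x,y),$$
where
$$J(x,y)=P_t(x,y)+\int P_t(x,z)\widetilde P_\tau(y,z)\,d\nu(z).$$
We have $\int J(x,y)\,d\mu(x)\lesssim1$ for $y\in E$, and $\int J(x,y)\,d\mu(y)\lesssim1$ for $x\in E$. In each case, first perform the $\mu$-integral using (5). What remains is a $\nu$-integral centred at a point of $E$, and (5) applies again. By the symmetry of $\Gamma$, it follows that for all $x\in E$ and $t>0$,
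$$\int_0^\infty\!\!\int_E\Gamma(x,t;y,\tau)\,d\mu(y)\frac{d\tau}\tau\lesssim\int_0^\infty\min\Big\{\frac\tau t,\frac t\tau\Big\}^\gamma\frac{d\tau}\tau\lesssim1.$$

Write $\xi=(x,t)\in E\times(0,\infty)$ and $d\xi=d\mu(x)\,dt/t$. Let $u(\xi)$ be bounded and vanish outside a compact subset of $\mathbb R^n\times(0,\infty)$. Then
$$\Big\|\int u(\xi)\psi_\xi\,d\xi\Big\|_{L^2(\nu)}^2\le\iint\Gamma(\xi;\xi')\,\frac{|u(\xi)|^2+|u(\xi')|^2}2\,d\xi\,d\xi'\lesssim\int|u|^2\,d\xi.$$
Fubini's theorem applies because $\|\psi_{x,t}\|_{L^2(\nu)}^2\lesssim t^{-m}$. The lemma follows by duality. ∎

Now fix a cube $Q$ with $\mu(Q)>0$, and let $\sigma=\mu|_Q$. Define the averages
$$A_tf(x)=\frac{\int P_t(x,z)f(z)\,d\sigma(z)}{\int P_t(x,z)\,d\sigma(z)}.$$
The superlevel sets of $P_t(x,\cdot)$ are balls centred at $x$, so $|A_tf(x)|\le M_\sigma f(x)$.

**Lemma 4.** *Let $f\in L^1(\sigma)$ satisfy $M_\sigma f\le1$ on $E$. For every family of bumps $\phi_{x,t}$ over $E$,*
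$$\int_E\int_0^\infty\Big|\int\phi_{x,t}(z)\big(f(z)-A_tf(x)\big)\,d\sigma(z)\Big|^2\,\frac{dt}t\,d\mu(x)\lesssim\|f\|_{L^1(\sigma)}.$$

*Proof.* The inner integral is linear in $f$. By splitting $f$ into four parts, we may assume $f\ge0$. We may also assume that $\phi$ is scalar. Otherwise, let $e(x,t)\in\mathcal H$ be the inner integral divided by its norm (or $0$ if it vanishes), and replace $\phi_{x,t}(z)$ by $\langle\phi_{x,t}(z),e(x,t)\rangle$.

Put
$$\nu=(1+f)\sigma,\qquad\psi_{x,t}=\phi_{x,t}-\frac{\int\phi_{x,t}\,d\nu}{\int P_t(x,\cdot)\,d\nu}\,P_t(x,\cdot).$$
The quotient has modulus $\lesssim1$, because $|\phi_{x,t}|\lesssim P_t(x,\cdot)$. So $\psi_{x,t}$ is a family of bumps, and $\int\psi_{x,t}\,d\nu=0$. For $x\in E$ we have $\nu(B(x,r))\le2\sigma(B(x,r))\lesssim r^m$. Thus Lemma 3 applies.

Fix $(x,t)$ and write $A=A_tf(x)\in[0,1]$. By construction,
$$\int P_t(x,\cdot)(f-A)\,d\sigma=0\qquad\text{and}\qquad\int\psi_{x,t}\,d\sigma=-\int\psi_{x,t}f\,d\sigma.$$
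Therefore
$$\int\phi_{x,t}(f-A)\,d\sigma=\int\psi_{x,t}(f-A)\,d\sigma=(1+A)\int\psi_{x,t}f\,d\sigma=(1+A)\int\psi_{x,t}\frac f{1+f}\,d\nu.$$
By Lemma 3, the quantity to be estimated is at most a constant times
$$\int\Big(\frac f{1+f}\Big)^2d\nu=\int\frac{f^2}{1+f}\,d\sigma\le\int f\,d\sigma.\qquad∎$$

**Proposition 5.** *For every cube $Q$ and all $f_1,\dots,f_\kappa\in L^1(\mu)$ vanishing outside $Q$,*
$$\mu\{x\in Q: g_Q(\vec f)(x)>g_Q(\vec1_Q)(x)+1\}\lesssim\sum_i\|f_i\|_{L^1(\mu)}.$$

*Proof.* We may assume $\mu(Q)>0$. Let $E=\{x\in Q:M_\sigma f_i(x)\le1\text{ for all }i\}$. By the maximal theorem, $\mu(Q\setminus E)\lesssim\sum_i\|f_i\|_{L^1(\mu)}$.

For $x\in E$ and $t>0$, put $a_i=A_tf_i(x)$, so that $|a_i|\le1$. Replacing $f_i$ by $a_i1_Q$, one entry at a time, gives
$$T_t(\vec f)(x)=a_1\cdots a_\kappa\,T_t(\vec1_Q)(x)+\sum_{j=1}^\kappa\int\phi^j_{x,t}\,(f_j-a_j)\,d\sigma,\tag{8}$$
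where
$$\phi^j_{x,t}(z_j)=\int K_t(x,\vec z)\prod_{i<j}a_i\,d\sigma(z_i)\prod_{i>j}f_i(z_i)\,d\sigma(z_i).$$
By (5), $\int P_t(x,\cdot)(1+|f_i|)\,d\sigma\lesssim1$ for $x\in E$. Lemma 2 therefore shows that each $\phi^j$ is a family of bumps over $E$, with constants independent of $\vec f$ and $Q$.

Take norms in (8), first in $\mathcal H$ and then in $L^2((0,\ell(Q)),dt/t)$. By Lemma 4, we obtain
$$g_Q(\vec f)\le g_Q(\vec1_Q)+S\ \text{ on }E,\qquad\text{where}\quad\int_ES^2\,d\mu\lesssim\sum_j\|f_j\|_{L^1(\mu)}.$$
Chebyshev's inequality finishes the proof. ∎

## 4. Proof of Theorem 1

Call a cube $Q$ *admissible* if $0<\mu(3\sqrt n\,Q)\le\beta_n\mu(Q)$ and $Q$ has $\mathfrak C_n$-small boundary. The two constants are fixed in the next lemma. Hypothesis (T) applies to every admissible cube.

**Lemma 6.** *There are $b,\beta_n,\mathfrak C_n$, depending only on $n$, such that every bounded open set $\Omega$ contains a countable family $\mathcal Q$ of admissible cubes with*
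$$\sum_{Q\in\mathcal Q}1_Q\le b,\qquad\sum_{Q\in\mathcal Q}\mu(Q)\ge\tfrac12\mu(\Omega),\qquad\operatorname{dist}(x,\Omega^c)\le17n\,\ell(Q)\quad(x\in Q\in\mathcal Q).$$

*Proof.* Partition $\Omega$ into the maximal half-open dyadic cubes $R$ with $\operatorname{dist}(R,\Omega^c)\ge6n\,\ell(R)$, and put $R^*=6\sqrt n\,R$. By maximality, the centre $c_R$ is within distance $14n\,\ell(R)$ of $\Omega^c$. Hence
$$3n\,\ell(R)\le\operatorname{dist}(x,\Omega^c)\le17n\,\ell(R)\qquad(x\in R^*).$$
Thus $R^*\subset\Omega$, and the disjoint cubes $R$ with $x\in R^*$ have comparable sizes. Comparing volumes gives $\sum_R1_{R^*}\le b\,1_\Omega$ for some $b=b(n)\ge1$.

Keep only the cubes $R$ with $0<\mu(R^*)\le2b\,\mu(R)$. The discarded cubes have total measure at most $\sum_R\mu(R^*)/(2b)\le\mu(\Omega)/2$.

For each cube $R$ that is kept, let $\omega$ be the image of $\mu|_{R^*}$ under $\rho(x)=2|x-c_R|_\infty/\ell(R)$. By (4), there is $u\in(1,2)$ with
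$$\omega([u-r,u+r])\le2C_*\,r\,\mu(R^*)\qquad\text{for all }r>0.$$
Put $Q=uR$. Then $R\subset Q\subset3\sqrt n\,Q\subset R^*$, so $\mu(3\sqrt n\,Q)\le2b\,\mu(Q)$. If $\operatorname{dist}(x,\partial Q)\le\xi\ell(Q)$, then $|\rho(x)-u|\le4\xi$. The set of such $x\in2Q$ therefore has measure at most
$$8C_*\,\xi\,\mu(R^*)\le16C_*b\,\xi\,\mu(2Q).$$
These cubes $Q$ have the required properties, with $\beta_n=2b$ and $\mathfrak C_n=16C_*b$. ∎

**Lemma 7.** *Assume (T). For every $\vec f$ and every admissible cube $Q$, there is a set $G_Q\subset Q$ with $\mu(G_Q)\ge\frac\eta2\mu(Q)$ on which $g_Q(\vec f)\lesssim N$.*

*Proof.* Let $c_i=\mu(Q)^{-1}\int_Q|f_i|\,d\mu$. For $\varepsilon\in(0,1)$ put $h_i=\varepsilon f_i1_Q/c_i$, with $h_i=0$ if $c_i=0$. Then $\|h_i\|_{L^1(\mu)}\le\varepsilon\mu(Q)$. Define
$$G_Q=\{x\in Q: g_Q(\vec h)(x)\le L+1,\ \operatorname{dist}(x,\partial Q)>\varepsilon\ell(Q)\}.$$
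By (T), Proposition 5 and admissibility,
$$\mu(G_Q)\ge(\eta-C\varepsilon-\mathfrak C_n\beta_n\varepsilon)\,\mu(Q).$$
Fix $\varepsilon$, independently of $Q$ and $\vec f$, so that the right side is at least $\frac\eta2\mu(Q)$.

Let $x\in G_Q$. Since $Q\subset B(x,\sqrt n\,\ell(Q))\subset3\sqrt n\,Q$, we have $c_i\le\beta_nM_\mu f_i(x)$. Hence
$$g_Q(f_11_Q,\dots,f_\kappa1_Q)(x)\le(L+1)\,\varepsilon^{-\kappa}\prod_ic_i\lesssim N(x).$$
The difference $T_t(\vec f)(x)-T_t(f_11_Q,\dots,f_\kappa1_Q)(x)$ is a sum of $\kappa$ terms, each with one entry $f_j1_{Q^c}$. For $z\notin Q$ we have $P_t(x,z)\le(t/(\varepsilon\ell(Q)))^\gamma\widetilde P_t(x,z)$. By (5) and (6), the difference therefore has norm $\lesssim(t/\ell(Q))^\gamma N(x)$. Its norm in $L^2((0,\ell(Q)),dt/t)$ is $\lesssim N(x)$, as required. ∎

**Proof of Theorem 1.** Multiplying $s_t$ by $1_{[1/k,k]}(t)$ preserves (2), (3) and (T) with the same constants. By monotone convergence, it suffices to treat these truncated kernels, with bounds independent of $k$. Fix $\vec f$ and write $g=g(\vec f)$.

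By (6) and Hölder's inequality,
$$g\le C_kN,\qquad g(x)\le C_k\prod_i\Big(\int P_1(x,z)|f_i(z)|^{p_i}\,d\mu(z)\Big)^{1/p_i}.\tag{9}$$
So $g$ is finite, and it tends to $0$ at infinity by dominated convergence. By (7), $g(x)\le(1+k|x-x'|)^{m\lambda/2}g(x')$ for all $x,x'$, so $g$ is continuous. Thus, for each $\zeta>0$, the set $\Omega=\{g>\zeta\}$ is open and bounded. Let $\mathcal Q$ be the family given by Lemma 6.

Let $Q\in\mathcal Q$ and $x\in G_Q$. Choose $x'\notin\Omega$ with $|x-x'|\le17n\,\ell(Q)$. By (7), (6) and the inequality $(1+v)^{-m\lambda/2}\ge1-m\lambda v/2$ for $v\ge0$,
$$|T_t(\vec f)(x)|\le|T_t(\vec f)(x')|+C\,\frac{\ell(Q)}t\,N(x).$$
Use this for $t\ge\ell(Q)$, and Lemma 7 for $t<\ell(Q)$. We obtain
$$g(x)\le g_Q(\vec f)(x)+g(x')+CN(x)\le\zeta+C_1N(x),$$
where $C_1$ is independent of $k$, $\zeta$ and $\vec f$.

This holds on the subset $\bigcup_QG_Q$ of $\Omega$. Its measure is at least $b^{-1}\sum_Q\mu(G_Q)\ge\theta\mu(\Omega)$, where $\theta=\eta/(4b)$. Consequently, for all $\delta,\zeta>0$,
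$$\mu\{g>(1+\delta)\zeta\}\le(1-\theta)\,\mu\{g>\zeta\}+\mu\{C_1N>\delta\zeta\}.\tag{10}$$

Let $\|\cdot\|$ be the quasinorm of $L^p(\mu)$ if all $p_i>1$, and that of $L^{p,\infty}(\mu)$ otherwise. Hölder's inequality and the maximal theorem give $\|N\|\lesssim\prod_i\|f_i\|_{L^{p_i}(\mu)}$. In particular, $\|g\|<\infty$ by (9).

In the first case, integrate (10) against $p\zeta^{p-1}d\zeta$. In the second, multiply it by $\zeta^p$ and take the supremum. Either way,
$$(1+\delta)^{-p}\|g\|^p\le(1-\theta)\|g\|^p+(C_1/\delta)^p\|N\|^p.$$
Choose $\delta>0$ so small that $(1+\delta)^{-p}>1-\theta$. Then
$$\|g\|\lesssim\|N\|\lesssim\prod_i\|f_i\|_{L^{p_i}(\mu)},$$
uniformly in $k$. ∎
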